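\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}

\title[Homogeneous maps on modules]{Homogeneous maps on modules over
Noetherian rings, PI rings and Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem, going back to Maxson and Smith and to Fuchs, Maxson and
Pilz, of describing the rings over which every homogeneous map of modules is
additive. We solve it for left Noetherian rings, PI rings, semilocal rings,
exchange rings and Banach algebras. Such a ring has the property if and only if
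each of its prime factor rings is generated, as an ideal, by its left zero
divisors. For $C^\ast$-algebras, exchange rings and rings that are finitely
generated as abelian groups, this says that no factor ring is a domain. We show
that the latter condition is not sufficient in general, even for quaternion
algebras over Noetherian local rings.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, rings are associative and unital, modules are unital left modules,
and ideals are two-sided unless we say otherwise. A map $f:V\to W$ between
$R$-modules is called \textit{homogeneous} if $f(rv)=rf(v)$ for all $r\in R$ and
$v\in V$. We write $\Rc$ for the class of rings $R$ over which every homogeneous
map is additive, and hence is a module homomorphism. No field lies in $\Rc$,
whereas every matrix ring $M_n(S)$ with $n\geq2$ does.

Homogeneous maps are the analogue for modules of the 2-local maps of
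P.~\v{S}emrl \cite{Sem}. Call $f$ a \textit{2-local homomorphism} if on any two
points it agrees with some module homomorphism. Such a map is homogeneous.
Conversely, if $f$ is homogeneous, then $ax+by\mapsto af(x)+bf(y)$ is well
defined on $Rx+Ry$. So $f$ becomes a 2-local homomorphism once $W$ is embedded in
an injective module. Thus $R\in\Rc$ exactly when all 2-local homomorphisms of
$R$-modules are homomorphisms.

In 1980, C.~J.~Maxson and K.~C.~Smith \cite{MS} determined the finite rings $R$
for which the near-ring $M_R(V)$ of homogeneous maps $V\to V$ is a ring for every
finite module $V$. In 1991, P.~Fuchs, C.~J.~Maxson and G.~Pilz \cite{FMP} took up
the same question for arbitrary rings and modules. They proved that $M_R(V)$ is a
ring for all $V$ if and only if $M_R(V)=\End_R(V)$ for all $V$. Their class is
therefore our $\Rc$, as one sees by replacing $f:V\to W$ with the map
$(v,w)\mapsto(0,f(v))$ on $V\oplus W$. They also characterized the Artinian rings
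in $\Rc$. Two basic facts come from this work: matrix units force additivity, and
a ring having a domain as a factor ring is never in $\Rc$. Later U.~Albrecht and
J.~Hausen \cite{AH} treated nonsingular modules over semiprime Goldie rings, and
P.~Fuchs \cite{Fu} described the rings over which all homogeneous maps between
nonsingular modules are additive.

As far as we know, no description of the Noetherian rings or of the PI rings in
$\Rc$ has been obtained. The Artinian case rests on lifting idempotents, which is
not possible in these classes. The results on nonsingular modules do not decide
the matter either, because the obstruction can lie in a singular module, as it
does in Theorem~\ref{example} below.

In this paper we describe the members of $\Rc$ among left Noetherian rings, PI
rings, semilocal rings, exchange rings and Banach algebras, by a single condition
on prime factor rings (Theorem~\ref{main}). For an arbitrary ring we prove that
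this condition is necessary, and that a stronger one is sufficient
(Theorem~\ref{general}). We do not close the gap between the two for arbitrary
rings. In Section~3 we compare our condition with the absence of domains among
the factor rings, and we give an application to multiplicative maps.

\section{Homogeneous maps and prime factor rings}

An element $r$ of a ring is a \textit{left zero divisor} if $rt=0$ for some
$t\neq0$. An element $q$ is \textit{quasi-regular} if $1+q$ is invertible. A ring
$R$ is an \textit{exchange ring} if for each $a\in R$ there is an idempotent
$e\in Ra$ with $1-e\in R(1-a)$ (see \cite{Nich}). Our main result is the
following.

\begin{theorem}\label{main}
Let $R$ be a ring of one of the following kinds:
\begin{itemize}
\item[(a)] every prime factor ring of $R$ is left Goldie;
\item[(b)] every ideal of $R$ is generated, as a module over the center of $R$,
by quasi-regular elements;
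\item[(c)] $R$ is semilocal or is an exchange ring.
\end{itemize}
Then $R\in\Rc$ if and only if
\begin{itemize}
\item[(Z)] for every prime ideal $P$ of $R$, the left zero divisors of $R/P$
generate $R/P$ as an ideal.
\end{itemize}
\end{theorem}

Class (a) contains all left Noetherian rings, all rings with left Krull
dimension and, by Posner's theorem, all PI rings \cite[Chapters 2, 6, 13]{MR}.
Class (b) contains all real and complex Banach algebras, since $q/\lambda$ is
quasi-regular for $\lambda>\|q\|$. The prime ideals in (Z) are not assumed to be
closed.

One implication holds without any assumption on the ring.

\begin{lemma}\label{necessary}
Let $R\in\Rc$ and let $S$ be a nonzero factor ring of $R$. Then the left zero
divisors of $S$ generate $S$ as an ideal.
\end{lemma}

\begin{proof}
Let $J$ be the ideal that they generate. Define $f:S\oplus S\to S/J$ by
$$
f(a,0)=a+J,\qquad f(a,b)=0\quad\text{for } b\neq0.
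$$
Let $r\in S$. The equality $f(ra,rb)=rf(a,b)$ is clear if $b=0$ or $rb\neq0$. If
$b\neq0$ and $rb=0$, then $r\in J$ and both sides vanish. So $f$ is homogeneous,
and hence additive. Therefore $1+J=f(1,0)+f(0,1)=f(1,1)=0$.
\end{proof}

For an ideal $Q$ of a ring $S$, let $U(Q)$ be the group of units $u$ of $S$ with
$u-1\in Q$. We call a prime ring $S$ \textit{admissible} if it has the following
three properties.
\begin{itemize}
\item[(A1)] The left zero divisors of $S$ generate $S$ as an ideal.
\item[(A2)] There are two elements of $S$ whose left annihilators are
incomparable under inclusion.
\item[(A3)] For every nonzero ideal $Q$ and every nonzero $t\in S$, the right
ideal
$$
G(Q,t)=\sum_{u\in U(Q)}utS
$$
contains a nonzero ideal.
\end{itemize}

\begin{theorem}\label{general}
Let $R$ be an arbitrary ring. If all prime factor rings of $R$ are admissible,
then $R\in\Rc$.
\end{theorem}

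The rest of the proof has two steps. First we show that (A2) and (A3) follow from
(A1) for the prime rings that occur in Theorem~\ref{main}. Then we prove
Theorem~\ref{general}.

\subsection{The case of prime rings}

The right ideal $G=G(Q,t)$ is stable under left multiplication by $U(Q)$. If
$n\in Q$ and $n^2=0$, then $1+n\in U(Q)$, and so
\begin{equation}\label{square}
nG\subseteq G.
\end{equation}
Producing ideals from square-zero elements in this way is a familiar device in
the work of Herstein \cite{Her}. We shall use freely that finite products and
finite intersections of nonzero ideals in a prime ring are nonzero.

\begin{lemma}\label{goldie}
A prime left Goldie ring $S$ satisfying {\rm(A1)} is admissible.
\end{lemma}

\begin{proof}
By Goldie's theorem, $S$ lies in a simple Artinian ring $T$ in which every
element has the form $c^{-1}s$, with $c,s\in S$ and $c$ invertible in $T$. Call
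$z\in S$ \textit{deficient} if $zT\neq T$, and say that $z$ has \textit{rank one}
if $zT$ is a minimal right ideal. We make three observations.

(i) \textit{If $z,p\in S$ and $p\notin zT$, then $\ell z=0$ and $\ell p\neq0$ for
some $\ell\in S$.} Indeed, write $zT=eT$ with $e$ idempotent and $1-e=c^{-1}\ell$
with $c,\ell\in S$.

(ii) \textit{If $z\in S$ is deficient, then $p\notin zT$ for some $p\in S$ of
rank one.} Clearing the denominator of a rank one element of $T$, we get $s\in S$
of rank one. By (i) there is a nonzero $\ell\in S$ with $\ell z=0$. Since $S$ is
prime, $\ell as\neq0$ for some $a\in S$. Take $p=as$.

(iii) \textit{The element $1$ is a sum of deficient elements of $S$.} A left zero
divisor $r$ is not invertible in $T$, so neither is any product $arb$. Now apply
(A1).

By (iii), $T$ is not a division ring, so elements of rank one are deficient. By
(ii) there are $s,p\in S$ of rank one with $p\notin sT$, and then $s\notin pT$ as
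well. By (i), the left annihilators of $s$ and $p$ are incomparable. This proves
(A2).

Now fix $Q\neq0$ and $t\neq0$, and put $G=G(Q,t)$. Call $z\in S$ \textit{good} if
$zA\subseteq G$ for some nonzero ideal $A$. The element $t$ is good, and sums of
good elements are good.

We claim that if $p$ is good and $p\notin zT$, then $z$ is good. Let
$pA\subseteq G$ with $A$ a nonzero ideal, and take $\ell$ as in (i). For $q\in Q$,
the element $zq\ell$ lies in $Q$ and has square zero. By \eqref{square} we get
$z(Q\ell pA)\subseteq G$. Since $Q\ell pA$ is a nonzero ideal, the claim follows.

Let $z$ be deficient. If $t\notin zT$, then $z$ is good by the claim. If
$t\in zT$, take $p$ as in (ii). Then $t\notin pT$, since otherwise
$pT=tT\subseteq zT$. Applying the claim twice, we see that $p$ is good and then
that $z$ is good. So all deficient elements are good. By (iii), $1$ is good, which
is (A3).
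\end{proof}

\begin{lemma}\label{units}
Let $S$ be a prime ring in which every ideal is generated over the center by
quasi-regular elements. If $S$ satisfies {\rm(A1)}, then $S$ is admissible.
\end{lemma}

\begin{proof}
If $q\in Q$ is quasi-regular, $\lambda$ is central and $s\in S$, then
$$
\lambda qts=(1+q)t(\lambda s)-t(\lambda s)\in G(Q,t).
$$
Hence $G(Q,t)$ contains the nonzero ideal $QtS$, and (A3) holds.

Every element of $S$ is a finite sum of elements $\lambda u$, with $\lambda$
central and $u$ invertible. If $rt=0$ and $a\in S$, then
$(ar\lambda u)(u^{-1}t)=0$. So (A1) gives
$$
1=r_1+\dots+r_n,\qquad r_it_i=0,\quad t_i\neq0 .
$$
If the left annihilators of $t_1,\dots,t_n$ formed a chain, the largest of them
would contain every $r_i$, and hence $1$. This is impossible, so (A2) holds.
\end{proof}

\begin{lemma}\label{idempotent}
A prime ring $S$ containing an idempotent $e\neq0,1$ is admissible.
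\end{lemma}

\begin{proof}
Put $e'=1-e$. The elements $e$ and $e'$ give (A1) and (A2). Let $Q\neq0$,
$t\neq0$ and $G=G(Q,t)$. By \eqref{square}, the subring
$\Lambda=\{x\in S: xG\subseteq G\}$ contains $eQe'$ and $e'Qe$. So it contains
$eQe'Qe$ and $e'QeQe'$ too. Hence all four Peirce components of the nonzero ideal
$B=QeQ\cap Qe'Q$ lie in $\Lambda$. It follows that $BtS\subseteq G$.
\end{proof}

\subsection{The general case}

Let $R$ be any ring and let $f:V\to W$ be a homogeneous map. Then $f(0)=0$. For
$v,x,y\in V$ put
$$
\delta(v;x,y)=f(v+x+y)-f(v+x)-f(v+y)+f(v).
$$
This expression is symmetric in $x$ and $y$, it vanishes for $x=0$, and
\begin{gather}
\delta(v;x+x',y)=\delta(v;x,y)+\delta(v+x;x',y),\label{cocycle}\\
a\,\delta(v;x,y)=\delta(av;ax,ay)\qquad(a\in R).\label{homog}
\end{gather}
We write $x\perp y$ if $\delta(v;x,y)=0$ for all $v\in V$. For subsets $X,Y$ of
$V$, we write $X\perp Y$ if $x\perp y$ for all $x\in X$ and $y\in Y$. If
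$V\perp V$, then $f$ is additive.

For submodules $X,Y$ of $V$, let $N(X,Y)$ be the additive subgroup of $W$
generated by all $\delta(v;x,y)$ with $v\in V$, $x\in X$, $y\in Y$. By
\eqref{homog} it is a submodule, so its annihilator $\Ann N(X,Y)$ is an ideal of
$R$. Suppose that $P$ is an ideal with $PX\perp Y$. Then \eqref{homog} shows that,
for $a\in R$ and $x\in X$,
\begin{equation}\label{kill}
ax\in PX\quad\Longrightarrow\quad a\,\delta(v;x,y)=0
\ \text{ for all } v\in V,\ y\in Y.
\end{equation}
In particular $P\subseteq\Ann N(X,Y)$.

In Lemmas~\ref{target} and \ref{source}, $X$ and $Y$ are submodules of $V$, and
$P$ is a prime ideal of $R$ such that $S=R/P$ is admissible. The first of these
lemmas is a form, without idempotents, of the Peirce decomposition argument that
is standard in this subject (compare \cite{FMP,John,Mart}).

\begin{lemma}\label{target}
If $PX\perp Y$ and $X\perp PY$, then $\Ann N(X,Y)\neq P$.
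\end{lemma}

\begin{proof}
By (A2) there are $r_1,r_2,t_1,t_2\in R$ with
$$
r_1t_1\in P,\qquad r_2t_2\in P,\qquad r_2t_1\notin P,\qquad r_1t_2\notin P .
$$
Since $P$ is prime, $r_2t_1zr_1t_2\notin P$ for some $z\in R$. Put
$$
c=r_2t_1zr_1+r_2,\qquad h=t_1zr_1t_2,\qquad g=ch .
$$
Both $g$ and $ct_2$ are congruent to $r_2t_1zr_1t_2$ modulo $P$. Thus $g\notin P$,
and $ct_2=g+p$ with $p\in P$.

Let $v\in V$, $x\in X$ and $y\in Y$. We have $(r_2t_1zr_1)hx\in PX$ and
$r_2t_2y\in PY$. By \eqref{kill} and its counterpart for the second variable, each
of the two summands of $c$ annihilates $\delta(hv;hx,t_2y)$. Hence
$$
0=c\,\delta(hv;hx,t_2y)=\delta(gv;gx,gy+py)=\delta(gv;gx,gy)=g\,\delta(v;x,y).
$$
The third equality uses \eqref{cocycle} and $X\perp PY$. So $g\in\Ann N(X,Y)$.
\end{proof}

\begin{lemma}\label{source}
If $PX\perp Y$ and $\Ann N(X,Y)\neq P$, then $DX\perp Y$ for some ideal $D$ of $R$
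that properly contains $P$.
\end{lemma}

\begin{proof}
Both $N=N(X,Y)$ and $\overline X=X/PX$ are $S$-modules, and $Q=(\Ann N)/P$ is a
nonzero ideal of $S$. By (A1) there are $r_1,\dots,r_n\in S$ that generate $S$ as
an ideal, and nonzero $t_1,\dots,t_n\in S$ with $r_it_i=0$. Put
$$
H_i=\{x\in X:\ r_i\,\delta(v;x,y)=0\text{ for all }v\in V,\ y\in Y\}.
$$
By \eqref{cocycle}, $H_i$ is an additive subgroup of $X$. It contains $PX$.

Let $u\in U(Q)$, and let $x\in X$ be an element whose class lies in
$ut_i\overline X$. This class is annihilated by $r_iu^{-1}$. By \eqref{kill},
$$
r_iu^{-1}\delta(v;x,y)=0\qquad(v\in V,\ y\in Y).
$$
But $u^{-1}\in1+Q$ acts as the identity on $N$. Hence $x\in H_i$. We conclude that
$G(Q,t_i)\overline X\subseteq H_i/PX$.

By (A3), $G(Q,t_i)$ contains a nonzero ideal $B_i$ of $S$. Let $D$ be the preimage
in $R$ of the nonzero ideal $B_1\cap\dots\cap B_n$. Then $DX\subseteq H_i$ for all
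$i$, so each $r_i$ annihilates the $S$-module $N(DX,Y)$. The annihilator of this
module is an ideal of $S$, so it is all of $S$. Thus $N(DX,Y)=0$.
\end{proof}

To combine these lemmas without a chain condition, we use a maximal
counterexample. That such an object is prime is an instance of a classical
principle (see \cite{LR}), applied here to pairs of ideals.

Call a pair $(A,B)$ of ideals of $R$ \textit{exceptional} if there are a
homogeneous map $f:V\to W$ and elements $x,y\in V$ such that
\begin{equation}\label{exc}
Ax\perp Ry,\qquad Rx\perp By,\qquad x\not\perp y .
\end{equation}
We order pairs by inclusion in both coordinates.

\begin{lemma}\label{zorn}
If $R\notin\Rc$, then there is a maximal exceptional pair.
\end{lemma}

\begin{proof}
A non-additive homogeneous map shows that $(0,0)$ is exceptional.

Let $E$ be the free module with basis $e_0,e_1,e_2$, and let $F$ be the free
module on the symbols $\langle w\rangle$, $w\in E$. For $w,x,y\in E$ put
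$$
d(w;x,y)=\langle w+x+y\rangle-\langle w+x\rangle-\langle w+y\rangle+\langle w\rangle .
$$
Let $L(A,B)$ be the submodule of $F$ generated by the elements
$$
\langle rw\rangle-r\langle w\rangle,\qquad d(w;ae_1,re_2),\qquad d(w;re_1,be_2),
$$
where $w\in E$, $r\in R$, $a\in A$, $b\in B$. We claim that $(A,B)$ is exceptional
if and only if $d(e_0;e_1,e_2)\notin L(A,B)$.

If $d(e_0;e_1,e_2)\notin L(A,B)$, then the map $E\to F/L(A,B)$ induced by
$w\mapsto\langle w\rangle$ is homogeneous and satisfies \eqref{exc} with $x=e_1$
and $y=e_2$. Conversely, assume \eqref{exc} and choose $v$ with
$\delta(v;x,y)\neq0$. Let $\pi:E\to V$ be the homomorphism that sends
$e_0,e_1,e_2$ to $v,x,y$. The homomorphism $F\to W$ given by
$\langle w\rangle\mapsto f(\pi w)$ vanishes on $L(A,B)$ but not at
$d(e_0;e_1,e_2)$. This proves the claim.

For a chain of pairs $(A_\alpha,B_\alpha)$ we have
$L(\bigcup A_\alpha,\bigcup B_\alpha)=\bigcup L(A_\alpha,B_\alpha)$. So the union
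of a chain of exceptional pairs is exceptional, and Zorn's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Suppose that $R\notin\Rc$. Let $(A,B)$ be a maximal exceptional pair, and let
$f,x,y$ satisfy \eqref{exc}. Put $X=Rx$ and $Y=Ry$, so that $AX\perp Y$ and
$X\perp BY$. By maximality,
\begin{equation}\label{max}
\text{no ideal $D$ that properly contains $A$ satisfies $DX\perp Y$.}
\end{equation}

We show that $A$ is prime. Since $x\not\perp y$, we have $A\neq R$. Suppose that
$CD\subseteq A$, where $C$ and $D$ are ideals that properly contain $A$. Take
$x'\in DX$ and $y'\in Y$. Then $Cx'\subseteq AX$, so $Cx'\perp Ry'$. Also
$Rx'\perp By'$. The pair $(C,B)$ is not exceptional, and therefore $x'\perp y'$.
Hence $DX\perp Y$, contrary to \eqref{max}.

Thus $A$ is prime, and $R/A$ is admissible. By Lemma~\ref{source} and
\eqref{max}, we have $\Ann N(X,Y)=A$. Exchanging the roles of $x$ and $y$, we get
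$\Ann N(X,Y)=B$. So $A=B$, and Lemma~\ref{target} with $P=A$ gives
$\Ann N(X,Y)\neq A$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition (Z) is necessary by Lemma~\ref{necessary}. Assume (Z). By
Theorem~\ref{general}, it is enough to show that each prime factor ring $S$ of $R$
is admissible. In case (a) this is Lemma~\ref{goldie}. Property (b) passes to
factor rings, so in case (b) we can use Lemma~\ref{units}.

For case (c), note that by (Z) no factor ring of $R$ is a division ring. Suppose
first that $R$ is an exchange ring. If $0$ and $1$ were the only idempotents of
$S$, then for each $a\in S$ one of $a$ and $1-a$ would be left invertible. Then
$S$ would be local, and would map onto a division ring. So $S$ has a nontrivial
idempotent, and Lemma~\ref{idempotent} applies.

Suppose finally that $R$ is semilocal, with Jacobson radical $J$. We show that $R$
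satisfies (b). The ring $R/J$ is a finite product of rings $M_n(D)$, where $D$ is
a division ring and $n\geq2$. In such a product every element is a difference of
two units \cite{Zel}. Let $Q$ be an ideal of $R$ and let $q\in Q$. The image of
$Q$ in $R/J$ is $\varepsilon(R/J)$ for a central idempotent $\varepsilon$. Write
$q+J=u_1-u_2$, where $u_1,u_2$ are units of the ring $\varepsilon(R/J)$, and lift
$u_i-\varepsilon$ to $q_i\in Q$. The elements $q_1,q_2$ are quasi-regular modulo
$J$, hence quasi-regular. The element $q-q_1+q_2$ lies in $Q\cap J$, so it is
quasi-regular too. Thus $R$ satisfies (b).
\end{proof}

The definition of $\Rc$ refers to left modules only. For Noetherian rings and PI
rings the side turns out to be irrelevant.

\begin{corollary}\label{symmetric}
Let $R$ be a left and right Noetherian ring or a PI ring. The following are
equivalent:
\begin{itemize}
\item[(1)] every homogeneous map of left $R$-modules is additive;
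\item[(2)] every homogeneous map of right $R$-modules is additive;
\item[(3)] in every prime factor ring of $R$, the unit is a sum of zero divisors.
\end{itemize}
\end{corollary}

\begin{proof}
A prime factor ring $S$ of $R$ is a two-sided order in a simple Artinian ring $T$.
Clearing denominators, we see that the left zero divisors of $S$ and the right
zero divisors of $S$ are both exactly the elements of $S$ that are not invertible
in $T$. This set is stable under multiplication by $S$ on either side. So (3) is
condition (Z) both for $R$ and for its opposite ring.
\end{proof}

Assumptions (a)--(c) were used only to verify (A2) and (A3). We do not know
whether they can be dropped, and this leaves the following question.

\begin{problem}
Does every ring satisfying {\rm(Z)} belong to $\Rc$? In particular, does $\Rc$
contain every simple ring that is not a domain?
\end{problem}

\section{Applications}

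Condition (Z) implies that no factor ring of $R$ is a domain. For Artinian rings
the two conditions agree. We first extend this to three larger or different
classes, and then show that it does not extend to Noetherian rings.

\begin{theorem}\label{domain}
Let $R$ be an exchange ring, a unital $C^\ast$-algebra, or a ring that is finitely
generated as an abelian group. Then $R\in\Rc$ if and only if no factor ring of $R$
is a domain. In particular, a unital $C^\ast$-algebra lies in $\Rc$ if and only if
it has no characters.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma~\ref{necessary}. For exchange rings, the proof
of Theorem~\ref{main} used only that no factor ring is a division ring.

Let $R$ be a unital $C^\ast$-algebra without characters, and let $M$ be a maximal
ideal. Then $R/M$ is a $C^\ast$-algebra of dimension greater than one. So there is
a self-adjoint $h\in R$ whose image in $R/M$ has both positive and negative points
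in its spectrum. Its positive and negative parts $h_+,h_-$ lie outside $M$. Hence
$h_+zh_-\notin M$ for some $z\in R$, and this element has square zero. It follows
that the square-zero elements generate $R$ as an ideal. Their images in a nonzero
factor ring are left zero divisors. So (Z) holds, and Theorem~\ref{main} applies.

Let $R$ be finitely generated as an abelian group, with no domain as a factor
ring. Since $R$ is Noetherian, it suffices to verify (Z). Let $S$ be a prime
factor ring and let $Q$ be a maximal ideal of $S$. We must find a left zero
divisor of $S$ outside $Q$. We have $S/Q\cong M_m(\mathbb F)$, where $\mathbb F$
is a finite field, say of characteristic $p$, and $m\geq2$. If $S$ is finite, then
$Q=0$ and we are done. Otherwise $S$ is a $\mathbb Z$-order in
$A=S\otimes\mathbb Q\cong M_n(D)$, where $D$ is a division algebra and $n\geq2$.
Put
$$
S_p=S\otimes\mathbb Z_p,\qquad A_p=A\otimes\mathbb Q_p,\qquad
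\varepsilon=\operatorname{diag}(1,\dots,1,0)\in A,
$$
where $\mathbb Z_p$ is the ring of $p$-adic integers.

The ring $S_p$ is semiperfect and maps onto $S/Q$. So the matrix units $e_{11}$
and $e_{22}$ of $S/Q$ lift to orthogonal idempotents $e,e'\in S_p$ with
$S_pe\cong S_pe'$ (see \cite[\S\S21, 23]{Lam}). Thus $A_pe\oplus A_pe$ embeds in
$A_p$. Since $2(n-1)\geq n$, the module $A_p$ embeds in
$A_p\varepsilon\oplus A_p\varepsilon$. The algebra $A_p$ is semisimple, and
comparing multiplicities shows that $A_pe$ is isomorphic to a direct summand of
$A_p\varepsilon$. Hence $e=a\varepsilon b$ for some $a,b\in A_p$.

Since $A$ is dense in $A_p$, there are $a',b'\in A$ with
$r=a'\varepsilon b'\in e+pS_p$. As $r\in A\cap S_p$, we have $kr\in S$ for some
integer $k$ prime to $p$. The element $kr$ is not invertible in $A$, so it is a
left zero divisor of $S$. Its image in $S/Q$ is $ke_{11}\neq0$.
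\end{proof}

The next example is a non-split Azumaya algebra that splits over the field of
fractions of its center. Algebras of this kind go back to Auslander and Goldman
\cite{AG}; see also \cite{Oj}. We need one that also splits over every residue
field, so we give the construction in full.

Let $k$ be a field of characteristic different from $2$, and put
$$
C_0=k[x,y,w,t]\big/\big((1+x)x^2+ty^2-w^2\big).
$$
Let $C$ be the localization of $C_0$ at the maximal ideal $(x,y,w,t-1)$, and let
$\mm$ be the maximal ideal of $C$. The elements $a=1+x$ and $b=t$ are units of
$C$. Let $H$ be the quaternion algebra over $C$ with basis $1,i,j,ij$ and
relations
$$
i^2=a,\qquad j^2=b,\qquad ij=-ji .
$$
It is a Noetherian semilocal PI ring.

\begin{theorem}\label{example}
No factor ring of $H$ is a domain, but $H\notin\Rc$.
\end{theorem}

\begin{proof}
Put $\eta=-by\,i+ax\,j+w\,ij$ and $\pp=(x,y,w)\subseteq C$. Then
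$\eta^2=ab(by^2+ax^2-w^2)=0$, and
$$
\eta i+i\eta=-2aby,\qquad \eta j+j\eta=2abx,\qquad \eta\,ij+ij\,\eta=-2abw .
$$
So $H\eta H=\pp H$. In a factor ring that is a domain we would have $\eta=0$,
hence $x=0$, $i^2=1$ and $i=\pm1$. Then $ij=-ji$ would give $2ij=0$, although
$2ij$ is a unit. This proves the first assertion.

For the second, by Lemma~\ref{necessary} it is enough to show that all left zero
divisors of $H$ lie in $\mm H$.

We first record some properties of $C$. The polynomial defining $C_0$ is linear in
$t$ with coprime coefficients, so $C_0$ is a domain. The ring
$C_0/(y)=k[x,w,t]/(w^2-(1+x)x^2)$ is a domain, so $y$ is a prime element. Also
$C_0[y^{-1}]=k[x,w,y,y^{-1}]$. By Nagata's criterion, $C_0$ is factorial, and
hence so is $C$. Since $y$ does not divide $x$, no prime element of $C$ divides
all elements of $\pp$. Finally, the defining polynomial lies in $(x,y,w)^2$, so
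$x\notin\mm^2$.

Suppose that $r\notin\mm H$ is a left zero divisor. Since $H$ is free over the
domain $C$, the reduced norm of $r$ is zero. Some coordinate of $r$ is a unit, so
there is $s\in H$ such that $e=rs$ has reduced trace $1$. Its reduced norm is
zero, and therefore $e^2=e$. The image of $e$ in the quaternion $k$-algebra
$H/\mm H$ is a nontrivial idempotent. Hence $H/\mm H\cong M_2(k)$, and the direct
summand $He$ of $H$ is a free $C$-module of rank two. The homomorphism
$H\to\End_C(He)\cong M_2(C)$ is bijective modulo $\mm$, so it is bijective.

Under this isomorphism the square-zero element $\eta$ becomes a matrix
$$
\begin{pmatrix}\gamma&\alpha\\ \beta&-\gamma\end{pmatrix},
\qquad \alpha\beta=-\gamma^2 .
$$
From $H\eta H=\pp H$ we get $(\alpha,\beta,\gamma)=\pp$. A prime element dividing
$\alpha$ and $\beta$ would divide $\gamma$, and hence all of $\pp$. So $\alpha$
and $\beta$ are coprime. Neither is a unit, and therefore neither is zero. By
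unique factorization, $\alpha,\beta,\gamma$ are unit multiples of
$\lambda^2,\mu^2,\lambda\mu$ for some $\lambda,\mu\in\mm$. This gives
$x\in\pp\subseteq\mm^2$, a contradiction.
\end{proof}

We finish with multiplicative maps. W.~S.~Martindale \cite{Mart} and M.~N.~Daif
\cite{Daif} proved that multiplicative bijections and multiplicative derivations
are additive in the presence of suitable idempotents. The relation between
homogeneous maps and uniqueness of addition is known (see \cite{vdM}). Combined
with Theorem~\ref{main}, it gives the following statement, in which no idempotents
are assumed.

\begin{corollary}
Let $R$ be a ring as in Theorem~{\rm\ref{main}} that satisfies {\rm(Z)}, and let
$T$ be any ring admitting a unital homomorphism $R\to T$. Then every
multiplicative bijection $\varphi$ of $T$ onto a ring is additive. Moreover, every
map $d$ from $T$ into a unital $T$-bimodule that satisfies $d(uv)=d(u)v+ud(v)$ is
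additive.
\end{corollary}

\begin{proof}
We have $\varphi(0)=0$ and $d(0)=0$. The maps
$$
f(u,v)=\varphi^{-1}\big(\varphi(u)+\varphi(v)\big),\qquad
g(u,v)=d(u+v)-d(u)-d(v)
$$
are homogeneous on the $R$-module $T\oplus T$, so they are additive by
Theorem~\ref{main}. Hence $f(u,v)=f(u,0)+f(0,v)=u+v$ and
$g(u,v)=g(u,0)+g(0,v)=0$.
\end{proof}

\end{document}
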